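\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,times,hyperref}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{assu}[thm]{Assumption}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cat}{\mathbf{C}}
\newcommand{\catD}{\mathbf{D}}
\newcommand{\Mot}{\mathbf{M}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\Chow}{\mathbf{Chow}}
\DeclareMathOperator{\DA}{\mathbf{DA}}
\DeclareMathOperator{\RigDA}{\mathbf{RigDA}}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\GL}{GL}
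\DeclareMathOperator{\gm}{gm}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Rees}{Rees}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{A common degeneration of the rigid and the $\ell$-adic realizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that crystalline cohomology and the $\ell$-adic cohomologies of smooth projective varieties in characteristic $p$ carry, after extension of scalars, functorial and multiplicative filtrations whose associated graded theories are all isomorphic. Over $\bar{\F}_p$ and over $\C_p$ we deduce a mixed Weil cohomology, with coefficients in an ordinary reduced connected ring, whose fibers include rigid cohomology (resp.\ overconvergent de Rham cohomology) and every $\ell$-adic cohomology. No conjecture on algebraic cycles is assumed.
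\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In characteristic $p$ there is one classical cohomology theory for each prime $\ell$: \'etale cohomology if $\ell\neq p$, and rigid cohomology if $\ell=p$. The same is true for analytic varieties over $\C_p$, with overconvergent de Rham cohomology in the place of rigid cohomology. Vezzani \cite{vezz} obtained the two $p$-adic theories as realizations of motives, so that all these theories are monoidal functors on the same categories. It is then natural to ask how the functors are related to each other.

They are expected to be isomorphic after an extension of scalars. This is far from known. Already the equality of their Betti numbers on open or singular varieties is an open problem, closely tied to the independence of $\ell$ of homological equivalence (see \cite{vddb}). Ayoub \cite{ayoub-new,ayoub-hopf} used rigid analytic motives to construct a single theory which specializes to all the classical ones. Its coefficient ring is a derived ring, which he conjectures to be an ordinary integral domain. A universal Weil cohomology has also been constructed by Barbieri-Viale and Kahn \cite{bvk}.

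In this article we prove that the classical theories become isomorphic after passing to the graded pieces of a filtration, and hence that they lie in one connected family (see Theorems \ref{main} and \ref{mixed}). All coefficients are extended to $\C$.

\begin{thm*}
Let $k$ be a countable algebraically closed field of characteristic $p$.
\begin{enumerate}
\item There is a Weil cohomology $H_0$ for smooth projective varieties over $k$ with the following property. For every prime $\ell$, including $\ell=p$, the theory $H_\ell$ has a filtration, compatible with algebraic correspondences and with the K\"unneth isomorphism, such that
$$\gr H_\ell\cong H_0$$
as Weil cohomologies.
\item Let $k=\bar{\F}_p$. There are an ordinary reduced ring $R$ with connected spectrum, and exact symmetric monoidal functors
$$\DA_{\gm}(k,\Q)\ra\Perf(R),\qquad \RigDA_{\gm}(\C_p,\Q)\ra\Perf(R)$$
whose fibers at suitable complex points of $\Spec R$ are the $\ell$-adic realizations for all $\ell\neq p$ and the rigid (resp.\ overconvergent de Rham) realization.
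\end{enumerate}
\end{thm*}

The filtrations are indexed by a totally ordered group, which can be taken to be $\Z$ if only finitely many varieties and cycles are considered. If $k=\bar{\F}_p$, then $H_0$ is a fiber functor on numerical motives. In that case, for any variety $X$ over $k$ and any smooth quasi-compact rigid variety $X$ over $\C_p$, the algebra $\gr H^*_\ell(X)$ is functorially a subquotient of an algebra $H_0^*(X)$ which does not depend on $\ell$ (Corollary \ref{subquot}).

This falls short of the expected comparison. We do not prove that Betti numbers are independent of $\ell$. Nor do we prove Ayoub's conjecture: our ring is not his, and it is connected but not a domain. Over $\bar{\F}_p$, removing the filtration from the first statement is equivalent to the standard conjecture that homological and numerical equivalence agree (Proposition \ref{sharp}).

The closest earlier results are those of Andr\'e and Kahn \cite{ak} and of O'Sullivan \cite{os}. The former attach to a classical Weil cohomology a semisimplified one, by means of a monoidal section of the functor which kills negligible morphisms. The latter describes tensor categories of this kind as categories of equivariant vector bundles on an affine scheme with a fixed point. Our first statement should be seen as a Hilbert--Mumford criterion in O'Sullivan's picture. It says that the semisimplification is the graded object of a filtration on the original theory, and this is what provides a family and allows the passage to mixed motives.

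The main technical ingredient is Proposition \ref{finite}. It treats a realization as a point of a representation of a product of general linear groups, whose invariants are intersection numbers. This method is the one used by Procesi \cite{procesi} for representations of algebras. The arithmetic input is the theorem of Katz and Messing \cite{km}. For the mixed statement we rely on weight complexes and on the work of Binda, Gallauer and Vezzani \cite{bgv}.

\section{Classical Realizations}

From now on $k$ is a countable algebraically closed field of characteristic $p>0$. Countability only serves to keep $\C$ as a field of coefficients. For $\ell\neq p$ we fix an isomorphism $\Z_\ell(1)\cong\Z_\ell$ and an embedding $\Q_\ell\subset\C$. We also fix an embedding $W(k)[1/p]\subset\C$. We denote by $H_\ell$ the resulting \'etale or crystalline cohomology with complex coefficients.

We let $\Chow(k)$ be a countable model of the category of contravariant Chow motives with rational coefficients. Each $H_\ell$ is a symmetric monoidal functor from $\Chow(k)$ to finite-dimensional graded vector spaces, with the Koszul sign rule.

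\begin{dfn}
A \emph{tensor category} is a small, $\Q$-linear, rigid symmetric monoidal category $\cat$ with $\End(\one)=\Q$. A \emph{realization} of $\cat$ is a $\Q$-linear symmetric monoidal functor to finite-dimensional complex vector spaces. It need not be faithful. A morphism $f\colon X\ra Y$ is \emph{negligible} if $\Tr(gf)=0$ for all $g\colon Y\ra X$.
\end{dfn}

Negligible morphisms form a tensor ideal, which contains no non-zero endomorphism of $\one$ (see \cite[Section 7.1]{ak2}). Realizations preserve traces. In particular, the dimension of $\omega(X)$ is the same for all realizations $\omega$.

\begin{dfn}
For a Chow motive $M$, let $\pi^i_M$ be the family, indexed by $\ell$, of the projectors of $H_\ell(M)$ onto $H^i_\ell(M)$. We let $\Mot$ be the category with the objects of $\Chow(k)$ whose morphisms are the families in $\prod_\ell\Hom(H_\ell(M),H_\ell(N))$ obtained from algebraic correspondences and from the $\pi^i$ by composition, tensor product and rational linear combination.
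\end{dfn}

This category is countable, and it is rigid because $\Chow(k)$ is. All its morphisms preserve the degree. The following consequence of \cite{km} is well known (compare \cite{ak}).

\begin{prop}\label{KM}
We have $\End_{\Mot}(\one)=\Q$. If $k=\bar{\F}_p$ then the functor $\Chow(k)\ra\Mot$ is full.
\end{prop}

\begin{proof}
Let $X$ be smooth and projective over a finite field. By \cite[Theorems 1 and 2]{km}, the characteristic polynomial of Frobenius on $H^i_\ell(X)$ has rational coefficients and is independent of $\ell$, including $\ell=p$. These polynomials are coprime for different $i$. Hence one polynomial in the graph of Frobenius, with rational coefficients, induces $\pi^i$ for all $\ell$. This proves both claims if $k=\bar{\F}_p$.

In general, an endomorphism $a$ of $\one$ is an expression in finitely many varieties, cycles and K\"unneth projectors. We write the cycles as rational combinations of components of Chern characters of vector bundles. We then spread out the varieties and the bundles over a smooth, geometrically connected scheme $S$ over a finite field.

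The relative cohomology groups are lisse sheaves if $\ell\neq p$, and convergent isocrystals if $\ell=p$. Their K\"unneth isomorphisms, traces and Chern classes commute with base change. The same expression therefore defines an endomorphism of the unit object over $S$, that is, a constant. We may compute this constant at a closed point of $S$, where it is a rational number independent of $\ell$ by the first case.
\end{proof}

As usual, we multiply the commutativity constraint of $\Mot$ by $\sum(-1)^{ij}\pi^i\otimes\pi^j$. Then $\Mot$ is a tensor category, and the total cohomology $\bigoplus_iH^i_\ell$ is a realization of it, which we denote by $\omega_\ell$.

\begin{rmk}\label{weil}
Conversely, any realization $\omega$ of $\Mot$ is graded by the projectors $\omega(\pi^i)$. It thus defines a symmetric monoidal functor from $\Chow(k)$ to graded vector spaces with the Koszul rule. The part of degree $i$ has dimension $\Tr\pi^i$. In particular the Lefschetz motive is sent to a line in degree $2$, and we obtain a Weil cohomology with the classical Betti numbers on smooth projective varieties. We do not include the Lefschetz theorems among the axioms of a Weil cohomology.
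\end{rmk}

\section{Degeneration Results}

This section concerns an arbitrary tensor category $\cat$. Apart from the definition of filtrations, only the statement of Proposition \ref{global} is needed later.

\begin{dfn}
Let $\Gamma$ be a totally ordered abelian group. A \emph{$\Gamma$-filtration} of a finite-dimensional vector space $V$ is a family of subspaces of the form
$$\Fil^\gamma V=\langle e_r: w_r\geq\gamma\rangle$$
for some basis $(e_r)$, called \emph{adapted}, and some \emph{weights} $w_r\in\Gamma$. We put $\gr^\gamma V=\Fil^\gamma V/\Fil^{>\gamma}V$ and $\gr V=\bigoplus_\gamma\gr^\gamma V$. A linear map is \emph{filtered} if it preserves each $\Fil^\gamma$.
\end{dfn}

We filter tensor products by adding weights, and we give $\C$ the weight $0$. Then $\gr$ is a symmetric monoidal functor from filtered spaces to vector spaces. We always forget the $\Gamma$-grading of $\gr V$.

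\begin{dfn}
A \emph{tensor filtration} of a realization $\omega$ is a $\Gamma$-filtration of each $\omega(X)$ such that all the maps $\omega(f)$ are filtered, as are the structural isomorphisms
$$\mu_{X,Y}\colon\omega(X)\otimes\omega(Y)\ra\omega(X\otimes Y),\qquad u\colon\C\ra\omega(\one)$$
and their inverses. In this case $\gr\omega$ is again a realization.
\end{dfn}

We recall the facts from invariant theory that we use.

\begin{prop}\label{git}
Let $V_1,\ldots,V_s$ be finite-dimensional complex vector spaces and let $G=\prod\GL(V_i)$. Let $W=\bigoplus_{a\in A}W_a$ be a finite sum, where each $W_a$ is the space of linear maps between two tensor products of copies of the $V_i$.
\begin{enumerate}
\item (Weyl's first fundamental theorem, see \cite{weyl,procesi}.) The ring $\C[W]^G$ is spanned by the functions
$$x\mapsto\Tr\big(\sigma\circ(x_{a_1}\otimes\cdots\otimes x_{a_m})\big).$$
Here $m\geq0$, the $a_j\in A$ need not be distinct, and $\sigma$ is a permutation of the tensor factors which identifies the target of $x_{a_1}\otimes\cdots\otimes x_{a_m}$ with its source, respecting their indices.
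\item (See \cite[Chapter 1]{mfk}.) The closure of each $G$-orbit in $W$ contains a unique closed orbit. Two points on which all invariants agree determine the same closed orbit.
\item (\cite[Theorem 1.4]{kempf}.) If $O$ is the closed orbit in the closure of $Gx$, there is a cocharacter $\lambda$ of $G$ such that $\lim_{t\ra0}\lambda(t)x$ exists and lies in $O$.
\end{enumerate}
\end{prop}

Let $S$ be a finite set of objects of $\cat$ containing $\one$, and let $T$ be a finite set of morphisms between them. The \emph{structural maps} of a realization $\omega$ with respect to $(S,T)$ are the following:
\begin{itemize}
\item the maps $\omega(f)$ for $f\in T$;
\item the maps $u$ and $u^{-1}$;
\item the maps $\mu_{X,Y}$ and $\mu_{X,Y}^{-1}$, whenever $X$, $Y$ and $X\otimes Y$ lie in $S$.
\end{itemize}

\begin{prop}\label{finite}
Let $\omega_1,\ldots,\omega_n$ be realizations of $\cat$. There exist $\Z$-filtrations of the spaces $\omega_j(X)$ for $X\in S$, and isomorphisms $\beta_{j,X}\colon\gr\omega_j(X)\ra\gr\omega_1(X)$, such that:
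\begin{enumerate}
\item All structural maps with respect to $(S,T)$ are filtered.
\item The isomorphisms $\beta_{j,X}$ carry the graded structural maps of $\omega_j$ to those of $\omega_1$.
\item If $f\in T$ is negligible then $\gr\omega_j(f)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
For $X\in S$ the spaces $\omega_j(X)$ have the same dimension. We identify them with one space $V_X$ and put $G=\prod_{X\in S}\GL(V_X)$. The structural maps of $\omega_j$ then form a point $x_j$ of a space $W=\bigoplus_{a\in A}W_a$ as in Proposition \ref{git}.

Each index $a$ determines a morphism $f_a$ of $\cat$ between two tensor products of objects of $S$. It is $f$ if $a$ corresponds to $f\in T$, the identity of $\one$ if $a$ corresponds to $u^{\pm1}$, and the identity of $X\otimes Y$ if $a$ corresponds to $\mu_{X,Y}^{\pm1}$. The component $x_{j,a}$ is $\omega_j(f_a)$, read through the monoidal structure of $\omega_j$. Since $\omega_j$ is symmetric monoidal and $\Q$-linear, we obtain
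\begin{equation}\label{trace}
\Tr\big(\sigma\circ(x_{j,a_1}\otimes\cdots\otimes x_{j,a_m})\big)=\Tr\big(\sigma\circ(f_{a_1}\otimes\cdots\otimes f_{a_m})\big)\in\End(\one)=\Q.
\end{equation}
The right-hand side does not depend on $j$. Hence all invariants agree on $x_1,\ldots,x_n$, and these points determine the same closed orbit $O$.

Let $W'\subset W$ be the subspace on which the components indexed by negligible elements of $T$ vanish. Let $x'\in W'$ be obtained from $x_1$ by replacing these components with zero. The right-hand side of \eqref{trace} vanishes as soon as one of the $f_{a_i}$ is negligible. It follows that all invariants agree on $x_1$ and $x'$, so that $O$ lies in the closure of $Gx'$. As $W'$ is closed and $G$-stable, we conclude that $O\subset W'$.

For each $j$ we choose a cocharacter $\lambda_j$ such that $y_j=\lim_{t\ra0}\lambda_j(t)x_j$ lies in $O$. It grades each $V_X$, and we let $\Fil^rV_X$ be the sum of the pieces of weight at least $r$. Write $x_{j,a}=\sum_dx_{j,a,d}$, where $x_{j,a,d}$ raises the weight by $d$. Then
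$$\lambda_j(t)x_{j,a}=\sum_dt^dx_{j,a,d}.$$
The existence of the limit means that $x_{j,a,d}=0$ for $d<0$, which is the first claim.

The grading identifies $\gr V_X$ with $V_X$, and $\gr x_{j,a}$ with $x_{j,a,0}=y_{j,a}$. Any element of $G$ sending $y_j$ to $y_1$ provides the isomorphisms of the second claim. The third claim holds because $y_j\in W'$.
\end{proof}

These filtrations need not be compatible as $(S,T)$ grows. We pass to the limit by allowing a larger group of indices.

\begin{prop}\label{global}
Suppose that $\cat$ is countable and let $(\omega_j)_{j\geq1}$ be realizations of it. There exist a totally ordered abelian group $\Gamma$, a realization $\omega_0$ which kills all negligible morphisms, and tensor $\Gamma$-filtrations of the $\omega_j$, together with monoidal isomorphisms $\gr\omega_j\cong\omega_0$.
\end{prop}

\begin{proof}
We fix bases of all the spaces $\omega_j(X)$. Let $E\subset\C$ be a countable field containing the matrix entries of all the maps $\omega_j(f)$, $\mu_{X,Y}$ and $u$.

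Choose an increasing sequence of finite pairs $(S_n,T_n)$ exhausting $\cat$, and apply Proposition \ref{finite} to $(S_n,T_n)$ and $\omega_1,\ldots,\omega_n$. For $j\leq n$ and $X\in S_n$, we record the result by three data: an invertible matrix $A^{(n)}_{j,X}$ whose columns are an adapted basis, the vector $w^{(n)}_{j,X}$ of its weights, and the matrix $B^{(n)}_{j,X}$ of $\beta_{j,X}$ in the adapted bases. For fixed $j$ and $X$ these are defined for all large $n$.

The conclusions of Proposition \ref{finite} can be read on matrices. Write a structural map in the adapted bases, or in their tensor products. It is filtered if and only if an entry vanishes whenever the weight of its row is smaller than the weight of its column. The matrix of its graded map is obtained by keeping only the entries for which these two weights are equal. The second and third conclusions are then identities between matrices.

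Fix a non-principal ultrafilter on the positive integers, and let $\Omega$ and $\Gamma$ be the ultrapowers of the field $\C$ and of the ordered group $\Z$. Our sequences define invertible matrices $A_{j,X}$ and $B_{j,X}$ over $\Omega$, and vectors $w_{j,X}$ with entries in $\Gamma$. Each of the conditions above is a first-order statement on finitely many entries and weights, and holds for all large $n$. By \L o\'s's theorem it holds over $\Omega$ and $\Gamma$.

Let $E'\subset\Omega$ be the field generated over $E$ by the entries of all the $A_{j,X}$ and $B_{j,X}$. It is countable, so it embeds in $\C$ over $E$. This embedding preserves all the conditions. The images of the $A_{j,X}$, with the weights $w_{j,X}$, therefore define tensor filtrations of the $\omega_j$. The images of the $B_{j,X}$ define monoidal isomorphisms $\gr\omega_j\cong\gr\omega_1$, and the realization $\omega_0=\gr\omega_1$ kills negligible morphisms.
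\end{proof}

\section{Filtered Realizations of Pure Motives}

We turn filtrations into families by the Rees construction. Let $\Gamma$ be a totally ordered abelian group and let $\mcO$ be the monoid algebra $\C[\Gamma_{\geq0}]$, with basis $(t^\gamma)_{\gamma\geq0}$. It is an integral domain. It has two distinguished complex points. The point $1$ sends every $t^\gamma$ to $1$, and the point $0$ sends $t^\gamma$ to $0$ for $\gamma>0$.

\begin{dfn}
For a $\Gamma$-filtered space $V$ we put
$$\Rees(V)=\bigoplus_{\gamma\in\Gamma}\Fil^\gamma V\cdot t^{-\gamma}\subset V\otimes\C[\Gamma].$$
\end{dfn}

\begin{lemma}\label{rees}
This is a symmetric monoidal functor from $\Gamma$-filtered spaces to finite free $\mcO$-modules. Its fiber at $1$ is the forgetful functor, and its fiber at $0$ is $\gr$.
\end{lemma}

\begin{proof}
If $(e_r)$ is an adapted basis with weights $w_r$, then $(t^{-w_r}e_r)$ is a basis of $\Rees(V)$. These bases are compatible with tensor products. A filtered map with matrix $(c_{rs})$, from a space with weights $w_s$ to one with weights $w'_r$, induces the map with matrix $(c_{rs}t^{w'_r-w_s})$. Evaluating this matrix at $1$ and at $0$ gives the last two claims.
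\end{proof}

\begin{dfn}
We let $R$ be the ring of families $(a_\ell)$ of elements of $\mcO$, indexed by the primes, such that $a_\ell(0)$ does not depend on $\ell$. We denote by $s_0\colon R\ra\C$ this common value, and by $s_\ell\colon R\ra\C$ the map sending a family to $a_\ell(1)$.
\end{dfn}

The ring $R$ is reduced, being contained in a product of domains. The components of an idempotent of $R$ are equal to $0$ or $1$ and have the same value at the point $0$, so $\Spec R$ is connected.

We can now prove the main result on pure motives.

\begin{thm}\label{main}
There exist a totally ordered abelian group $\Gamma$ and a Weil cohomology $H_0$ with complex coefficients such that:
\begin{enumerate}
\item For every prime $\ell$, the functor $H_\ell$ lifts to a symmetric monoidal functor from $\Chow(k)$ to graded $\Gamma$-filtered spaces, and there is a monoidal isomorphism $\gr H_\ell\cong H_0$.
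\item There is a $\Q$-linear symmetric monoidal functor $H_R$ from $\Chow(k)$ to graded finite free $R$-modules whose fiber at $s_\ell$ is $H_\ell$ for every $\ell$, and whose fiber at $s_0$ is $H_0$.
\item If $k=\bar{\F}_p$, then $H_0$ factors over numerical equivalence.
\end{enumerate}
\end{thm}

\begin{proof}
We apply Proposition \ref{global} to the realizations $\omega_\ell$ of $\Mot$. Since the $\pi^i$ are morphisms of $\Mot$, the filtrations and the isomorphisms that we obtain respect the cohomological degree. We let $H_0$ be the Weil cohomology attached to $\omega_0$ by Remark \ref{weil}. This proves the first statement. If $k=\bar{\F}_p$, numerically trivial correspondences are negligible in $\Mot$ by Proposition \ref{KM}. This proves the third.

For the second, let $H^i_R(M)$ be the module of the families $(v_\ell)$ in $\prod_\ell\Rees(H^i_\ell(M))$ whose images in $H^i_0(M)$ all coincide. This is functorial in $M$. An adapted basis gives an isomorphism $\Rees(H^i_\ell(M))\cong H^i_0(M)\otimes\mcO$ which is the given identification at the point $0$. Hence $H^i_R(M)\cong H^i_0(M)\otimes R$ is finite free, and its base change along the $\ell$-th projection $R\ra\mcO$ is $\Rees(H^i_\ell(M))$.

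The K\"unneth isomorphisms of the functors $\Rees(H_\ell)$ agree at the point $0$, and so do their inverses. They therefore define a K\"unneth isomorphism for $H_R$, and the unit is treated in the same way. The axioms of a symmetric monoidal functor can be checked on each component. The fibers are identified by Lemma \ref{rees}.
\end{proof}

\begin{rmk}\label{unique}
Let $k=\bar{\F}_p$. Numerical motives, with the modified commutativity constraint, form a semisimple Tannakian category \cite{jannsen}, and $H_0$ is a fiber functor on it. This category is a countable increasing union of finitely generated Tannakian subcategories. Each of them has a fiber functor over $\bar{\Q}$, and the isomorphisms between two of its fiber functors form a torsor under an algebraic group \cite{deligne}. The restriction maps between these torsors are surjective. Consequently $H_0$ is the unique complex fiber functor up to isomorphism, and it is defined over $\bar{\Q}$. In particular it does not depend on our choices, although the filtrations may.
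\end{rmk}

\section{The Rigid and the Overconvergent Realizations}

We now extend Theorem \ref{main} to open, singular and analytic varieties.

\begin{assu}
From now on $k=\bar{\F}_p$. We extend the embedding $W(k)[1/p]\subset\C$ to an embedding $\C_p\subset\C$. This is possible after choosing the former suitably, for instance as the restriction of an isomorphism $\C_p\cong\C$.
\end{assu}

We write $\DA_{\gm}(k)$ and $\RigDA_{\gm}(\C_p)$ for the stable $\infty$-categories of compact \'etale motives with rational coefficients. We denote by
$$\rho_\ell\colon\DA_{\gm}(k)\ra\catD^b(\C)$$
the $\ell$-adic realization if $\ell\neq p$, and the rigid realization if $\ell=p$ (see \cite{vezz,ayoub-hopf}). We take these functors to be covariant, so that the cohomology of $\pi\colon X\ra\Spec k$ is computed by $\rho_\ell(\pi_*\one)$. We use the following two results.

\begin{thm}[{\cite{bondarko,sosnilo,aoki}, see also \cite[Section 3]{bgv}}]\label{weights}
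The category $\DA_{\gm}(k)$ has a bounded weight structure, compatible with the tensor product, whose heart has homotopy category $\Chow(k)$. An exact symmetric monoidal functor out of $\DA_{\gm}(k)$ is determined by its restriction to the heart. The weight complex functor $\mathrm{w}\colon\DA_{\gm}(k)\ra K^b(\Chow(k))$ is exact and symmetric monoidal.
\end{thm}

\begin{thm}[{\cite{bgv}}]\label{psi}
There is an exact symmetric monoidal functor $\Psi\colon\RigDA_{\gm}(\C_p)\ra\DA_{\gm}(k)$ such that, after extending scalars to $\C$, the functor $\rho_\ell\circ\Psi$ is the $\ell$-adic realization if $\ell\neq p$ and the overconvergent de Rham realization of \cite{vezz} if $\ell=p$.
\end{thm}

Let $H$ be a $\Q$-linear symmetric monoidal functor from $\Chow(k)$ to graded finite free modules over a ring $A$. Applying $H$ to a complex of motives and taking the total complex gives an exact symmetric monoidal functor $\Tot H\colon K^b(\Chow(k))\ra\Perf(A)$. The next proposition is an instance of the principle that purity implies formality, in the form used in \cite{bgv}.

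\begin{prop}\label{formal}
For every $\ell$ there is a monoidal equivalence $\rho_\ell\simeq\Tot H_\ell\circ\mathrm{w}$.
\end{prop}

\begin{proof}
The category $\DA_{\gm}(k)$ is the colimit of the categories $\DA_{\gm}(\F_{p^n})$. The realization of a motive over $\F_{p^n}$ carries a linear Frobenius automorphism, which is replaced by a power when the field is extended. Hence $\rho_\ell$ lifts to a symmetric monoidal functor with values in
$$\catD_F=\varinjlim_n\Fun(B(n\Z),\catD^b(\C)).$$
Let $\mathbf{P}\subset\catD_F$ be the full subcategory of objects whose $i$-th cohomology is pure of weight $i$ for all $i$. It is stable under tensor products. By the Riemann hypothesis, in its $\ell$-adic and crystalline forms, it contains the image of the heart.

For $A$ and $B$ in $\mathbf{P}$, the complex of linear maps from $A$ to $B$ has $i$-th cohomology pure of weight $i$. No power of Frobenius has non-zero invariants or coinvariants on it unless $i=0$. So the mapping space from $A$ to $B$ is discrete. It consists of the graded maps $H^*A\ra H^*B$ which commute with a power of Frobenius.

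It follows that the symmetric monoidal functor $V\mapsto\bigoplus_iV^i[-i]$ is an equivalence from the ordinary category of such pure graded spaces to $\mathbf{P}$, with inverse $H^*$. Therefore $\rho_\ell$ and $\Tot H_\ell\circ\mathrm{w}$ are monoidally equivalent on the heart, and we conclude by Theorem \ref{weights}.
\end{proof}

\begin{dfn}
We put $\rho_R=\Tot H_R\circ\mathrm{w}$ and $\rho_0=\Tot H_0\circ\mathrm{w}$. We use the symbols $\rho_R$, $\rho_0$ and $\rho_\ell$ also for the compositions of these functors with $\Psi$.
\end{dfn}

\begin{thm}\label{mixed}
The functors
$$\rho_R\colon\DA_{\gm}(k)\ra\Perf(R),\qquad\rho_R\colon\RigDA_{\gm}(\C_p)\ra\Perf(R)$$
are exact and symmetric monoidal. Their fiber at $s_\ell$ is the $\ell$-adic realization if $\ell\neq p$, and the rigid, resp.\ overconvergent de Rham, realization if $\ell=p$. Their fiber at $s_0$ is $\rho_0$.
\end{thm}

\begin{proof}
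The functors are compositions of exact symmetric monoidal functors. The terms of the complexes $\Tot H_R(\mathrm{w}M)$ are free, so their derived fibers are computed termwise. By Theorem \ref{main}, the fiber of $\rho_R$ at $s_\ell$ is $\Tot H_\ell\circ\mathrm{w}$ and its fiber at $s_0$ is $\rho_0$. We conclude by Proposition \ref{formal} and Theorem \ref{psi}.
\end{proof}

Let $X$ be a variety over $k$, or a smooth quasi-compact separated rigid variety over $\C_p$. We denote by $h(X)$ its cohomological motive, which is a commutative algebra. We write $H^*_\ell(X)$ and $H^*_0(X)$ for the cohomology algebras of $\rho_\ell h(X)$ and of $\rho_0h(X)$. By Remark \ref{unique}, the second one is independent of $\ell$ and is defined over $\bar{\Q}$.

\begin{cor}\label{subquot}
For every $\ell$ there are a multiplicative $\Gamma$-filtration of $H^*_\ell(X)$, a graded subalgebra $Z_\ell(X)\subset H^*_0(X)$ and a surjective homomorphism of graded algebras
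$$Z_\ell(X)\ra\gr H^*_\ell(X).$$
All three are functorial in $X$.
\end{cor}

\begin{proof}
Let $K$ be the complex obtained by applying $\Tot H_\ell$ to the weight complex of $h(X)$, or of $\Psi h(X)$ in the analytic case. By Theorem \ref{main} it is a complex of filtered spaces, with $H^*(K)=H^*_\ell(X)$ and $H^*(\gr K)=H^*_0(X)$. Pull-backs, the unit and the product are induced by maps of complexes of Chow motives, well defined up to homotopy. They thus give filtered maps, well defined up to filtered homotopy.

We filter $H^*(K)$ by the images of the groups $H^*(\Fil^\gamma K)$. We let $Z^\gamma$ be the image of $H^*(\Fil^\gamma K)$ in $H^*(\gr^\gamma K)$, and we put $Z_\ell(X)=\bigoplus_\gamma Z^\gamma$. A cocycle of $\Fil^\gamma K$ whose class in $H^*(\gr^\gamma K)$ vanishes is cohomologous to a cocycle of $\Fil^{>\gamma}K$. Hence the surjection $H^*(\Fil^\gamma K)\ra\gr^\gamma H^*(K)$ factors over $Z^\gamma$. These constructions are compatible with filtered maps and tensor products, which proves the claim.
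\end{proof}

We also record the numerical shadow of the degeneration. Unlike the previous corollary, it does not use the multiplicative structure.

\begin{cor}\label{morse}
Let $M$ be in $\DA_{\gm}(k)$ or in $\RigDA_{\gm}(\C_p)$. For every $\ell$ there are integers $\delta^n_\ell\geq0$, almost all zero, such that
$$\dim H^n(\rho_0M)=\dim H^n(\rho_\ell M)+\delta^{n-1}_\ell+\delta^n_\ell .$$
In particular, if $\rho_0M$ never has non-zero cohomology in two consecutive degrees, then the Betti numbers of $M$ are independent of $\ell$, including $\ell=p$.
\end{cor}

\begin{proof}
Let $(K,d)$ be the filtered complex attached to $M$ as in the previous proof. The spaces $K^n$ and $\gr K^n$ have the same dimension, and the rank of $\gr d^n$ is at most the rank of $d^n$. We put $\delta^n_\ell=\rk d^n-\rk\gr d^n$.
\end{proof}

We finally show what would be needed in order to dispense with the filtration.

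\begin{prop}\label{sharp}
For a fixed prime $\ell$ the following are equivalent.
\begin{enumerate}
\item The Weil cohomologies $H_\ell$ and $H_0$ are isomorphic.
\item The integers $\delta^n_\ell$ vanish for every $M$ in $\DA_{\gm}(k)$.
\item Homological equivalence for $H_\ell$ coincides with numerical equivalence on all smooth projective varieties over $k$.
\end{enumerate}
\end{prop}

\begin{proof}
If the first condition holds, then $\rho_\ell\simeq\rho_0$ by Proposition \ref{formal}. The second one then follows from Corollary \ref{morse}.

Suppose that the second condition holds. Let $z\colon\one\ra N$ be a numerically trivial morphism of Chow motives, and let $M$ be its cone. Since $H_0(z)=0$, the total dimension of the cohomology of $\rho_0M$ is $\dim H_0(N)+1=\dim H_\ell(N)+1$. If $H_\ell(z)$ were non-zero, the total dimension of the cohomology of $\rho_\ell M$ would be $\dim H_\ell(N)-1$. Hence $H_\ell(z)=0$, which is the third condition.

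If the third condition holds, then $H_\ell$ is a complex fiber functor on numerical motives. It is isomorphic to $H_0$ by Remark \ref{unique}.
\end{proof}

\end{document}
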